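\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\ind}{\operatorname{index}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\title{The failure of Castelnuovo's bound in symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

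\begin{document}
\maketitle

\begin{abstract}
In a closed almost complex manifold, the energy of a simple pseudo-holomorphic curve bounds its genus. We show that this fails in symplectizations. Every closed contact manifold of dimension at least five has a contact form whose symplectization contains an embedded curve of finite energy and infinite genus. For non-degenerate contact forms, the genus can grow faster than any prescribed function of the energy. In six-dimensional symplectizations, this growth can be realized by Fredholm regular curves.
\end{abstract}

\section{Introduction}

The genus of an irreducible projective curve is at most quadratic in its degree; the optimal inequality goes back to Castelnuovo \cite{Cas}. Doan and Walpuski \cite{DW} asked how much of this survives for pseudo-holomorphic curves, and proved a finiteness theorem for super-rigid almost complex structures in dimension six. Their use of compactness without a genus bound was taken up in the proof of the Gopakumar--Vafa finiteness conjecture \cite{DIW}. For closed curves their question has recently been settled.

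\begin{theorem}[{Zhang \cite[Theorem 1.1]{Zha}}]\label{Thm_Zhang}
For every compact almost Hermitian manifold there is a constant $K>0$ such that every closed, connected, simple pseudo-holomorphic curve of area $E$ has genus at most $(KE/2\pi-1)^2$.
\end{theorem}

Since the work of Hofer \cite{Hof}, many applications of pseudo-holomorphic curves take place in the symplectization $\R\times Y$ of a closed contact manifold $(Y^{2n-1},\xi=\ker\alpha)$, equipped with an \emph{adapted} almost complex structure $J$; see Definition~\ref{Def_Adapted}. The compactness theorem of symplectic field theory \cite{BEHWZ} assumes bounds on both the energy and the genus. It is natural to ask:
\begin{center}
Is there an analogue of Castelnuovo's bound in symplectizations?
\end{center}

Two well-known facts suggest that there is. The first follows from the relative adjunction formula \cite[Section 6]{Hut} and underlies the compactness arguments of embedded contact homology.

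\begin{prop}\label{Prop_Three}
If $n=2$, then the genus of a simple $J$--holomorphic curve with non-degenerate asymptotic orbits is bounded in terms of these orbits and its relative homology class.
\end{prop}

The second follows from transversality \cite{Dra} and the index formula \eqref{Eq_Index}, because Conley--Zehnder indices grow at most linearly with the period.

\begin{prop}\label{Prop_Seven}
If $n>3$, $c_1(\xi)=0$, and $\alpha$ is non-degenerate, then for generic $J$ the genus of a simple punctured $J$--holomorphic curve is at most a constant times its energy.
\end{prop}

As for closed manifolds, the index carries no information about the genus if $\R\times Y$ has dimension six. The main results of this article answer the question in the negative for every $n\geq 3$.

\begin{theorem}\label{Thm_Infinite}
Let $(Y,\xi)$ be a closed contact manifold of dimension $2n-1\geq5$. There are a contact form $\alpha$ for $\xi$ and an adapted $J$ such that the following hold:
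\begin{enumerate}
\item There is a connected, properly embedded $J$--holomorphic curve in $\R\times Y$ of finite energy and infinite genus.
\item For every $g\geq0$ there is a connected, embedded $J$--holomorphic curve $C_g$ of genus $g$ with two positive and two negative ends. All of the $C_g$ are asymptotic to the same four simple, non-degenerate Reeb orbits and represent the same relative homology class; in particular, they have the same energy. If $n=3$, then every $C_g$ is Fredholm regular of index $8$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{Prop_Three}, the restriction on the dimension in (2) is necessary. The contact form in Theorem~\ref{Thm_Infinite} has degenerate orbits. Excluding these does not restore a quadratic bound, or a bound with any other given rate of growth.

\begin{theorem}\label{Thm_Growth}
Let $(Y,\xi)$ be a closed contact manifold of dimension $2n-1\geq5$, and let $G\colon[0,\infty)\to[0,\infty)$ be any non-decreasing function. There are a non-degenerate contact form $\alpha$ for $\xi$ and an adapted $J$ with the following property. For every sufficiently large $E$ there is a connected, embedded $J$--holomorphic curve with four ends, energy at most $E$, and genus at least $G(E)$. If $n=3$, then these curves are Fredholm regular of index $4$.
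\end{theorem}

\begin{remark}\label{Rem_Zoll}
If $\xi$ has a Zoll contact form, then in both theorems $\alpha$ can be chosen arbitrarily $C^\infty$--close to it. In particular, these phenomena occur for strictly convex hypersurfaces in $\C^3$ arbitrarily close to the round sphere.
\end{remark}

\begin{remark}
Both theorems are counterexamples, and the pairs $(\alpha,J)$ are specially constructed. Each regular curve persists under small perturbations of $J$, but we do not prove that fast growth occurs for Baire generic $(\alpha,J)$. Nor do we address whether, for a fixed non-degenerate $\alpha$, the genus is bounded at each fixed energy.
\end{remark}

Here is the idea of the construction. Two holomorphic cylinders drift slowly along a family of closed Reeb orbits. Along this family, the rotation number of the Reeb flow in one normal plane rises from $0$ to $1$. This allows the cylinders to approach each other, join at two branch points, and separate again, now winding once around each other in that plane. In dimension five there is room to undo this winding, to carry the cylinders back, and to start again. Each round trip costs arbitrarily little energy and requires only an arbitrarily small change of $(\alpha,J)$.

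The correspondence between gradient lines and circle-invariant holomorphic cylinders is standard \cite{Bou}. Siefring \cite{Sie} applied it to a spiralling gradient line to construct finite energy planes without a unique asymptotic limit, and we borrow from him the idea of using a gradient line of infinite length. Deriving arbitrarily fast growth from very degenerate models is a strategy familiar from Kaloshin's work on periodic points \cite{Kal}. The new ingredient is the mechanism for producing genus in Section~\ref{Sec_Passes}.

\begin{convention}
Contact structures are co-oriented, and $S^1=\R/2\pi\Z$.
\end{convention}

\section{Circle-invariant $J$--holomorphic cylinders}

Let $\alpha$ be a contact form on $Y$. Denote by $R$ its Reeb vector field and by $\pi\colon TY\to\xi$ the projection along $R$.

\begin{definition}\label{Def_Adapted}
A complex structure $J$ on $\xi$ is \textbf{adapted} if $\langle\cdot,\cdot\rangle:=\rd\alpha(\cdot,J\cdot)$ is a metric on $\xi$. It is extended to $\R\times Y$ by $J\del_a=R$, where $a$ is the coordinate on $\R$. A map $u=(a,v)\colon\Sigma\to\R\times Y$ is \textbf{holomorphic for $(\alpha,J)$} if, in conformal coordinates $s+it$,
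\begin{equation}\label{Eq_CR}
\del_sa=\alpha(\del_tv),\qquad \del_ta=-\alpha(\del_sv),\qquad \pi\,\del_tv=J\pi\,\del_sv.
\end{equation}
Its \textbf{energy} is the supremum of $\int_\Sigma u^*\rd(\psi(a)\alpha)$ over all smooth non-decreasing $\psi\colon\R\to[0,1]$.
\end{definition}

If $J$ is adapted to $\alpha$, then it is adapted to $e^\phi\alpha$ for every $\phi\in C^\infty(Y)$. The equation \eqref{Eq_CR} involves only the value of $J$ and the $1$--jet of $\alpha$ along $v$. Multiplying $\alpha$ by a constant merely rescales $a$ and the energy.

\begin{lemma}\label{Lem_Cylinder}
Let $V$ generate a free $S^1$--action on an open subset of $Y$ preserving $\alpha$ and $J$, and suppose that $H:=\alpha(V)>0$. Let $S$ be an invariant embedded annulus with coordinates $(\sigma,t)$ such that $\del_t=V$ and $\del_\sigma H>0$. Set
\[
e:=\del_\sigma-H^{-1}\alpha(\del_\sigma)V\in TS\cap\xi
\]
and denote by $N\subset\xi|_S$ the orthogonal complement of $e$. Suppose that $\phi\in C^\infty(Y)$ satisfies
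\begin{equation}\label{Eq_Jet}
\phi=0\ \text{ on } S\qquad\text{and}\qquad \rd\phi=-\rd\log H\ \text{ on } N.
\end{equation}
Then the graph over $S$ of any function $a=a(\sigma)$ with
\begin{equation}\label{Eq_Height}
a'=H|e|^2/\del_\sigma H
\end{equation}
is holomorphic for $(e^\phi\alpha,J)$.
\end{lemma}

Since $TY|_S=TS\oplus N$, the condition \eqref{Eq_Jet} simply prescribes the $1$--jet of $\phi$ along $S$.

\begin{proof}
Set $\tilde\alpha:=e^\phi\alpha$ and denote the corresponding projection by $\tilde\pi$. Along $S$ we have $\tilde\alpha=\alpha$ and $\rd\tilde\alpha=\rd\phi\wedge\alpha+\rd\alpha$. Since $\rd\phi(V)=0$ and $\rd\alpha(V,\cdot)=-\rd H$, every $X\in\xi|_S$ satisfies
\[
\langle J\tilde\pi V,X\rangle=\rd\tilde\alpha(V,X)=-(\rd H+H\rd\phi)(X).
\]
The right-hand side vanishes for $X\in N$ and equals $-\del_\sigma H$ for $X=e$. Therefore, the almost complex structure on $\R\times Y$ defined by $(\tilde\alpha,J)$ maps $-V$ to
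\[
H\del_a+\frac{\del_\sigma H}{|e|^2}\,e.
\]
By \eqref{Eq_Height}, this vector is tangent to the graph, and so is $V$.
\end{proof}

\section{Line bundles over contact $3$--manifolds}\label{Sec_Bundles}

The purpose of this section is to describe contact manifolds in which \eqref{Eq_CR} very nearly decouples into an equation on a $3$--manifold and a linear equation.

Let $Z$ be a $3$--manifold with a contact form $\beta$, an adapted complex structure $I$ on $\xi_Z:=\ker\beta$, and a real $1$--form $A$. On $Z\times\C\times\C^{n-3}$, with fiber coordinates $(w,w')$, set
\[
Dw:=\rd w+iAw,\qquad \mu:=\tfrac12|w|^2,\qquad
\alpha:=\beta+\tfrac12\Im(\bar w\,Dw)+\tfrac12\Im(\bar w'\cdot\rd w').
\]
We restrict to a neighborhood of the zero section on which $\omega_\mu:=\rd\beta+\mu\,\rd A$ is positive on $\xi_Z$. Denote by $R_\mu\in TZ$ the vector in $\ker\omega_\mu$ with $\beta(R_\mu)=1$, and by $\Pi_\mu\colon TZ\to\xi_Z$ the projection along $R_\mu$. For a tangent vector $X$ with component $X_Z$ in $TZ$, set
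\[
\Psi(X):=\bigl(\Pi_\mu X_Z,\,Dw(X),\,\rd w'(X)\bigr)\in\xi_Z\oplus\C\oplus\C^{n-3}.
\]
Differentiating $\frac12\Im(\bar w\,Dw)=\mu(\rd\arg w+A)$ shows that $\rd\alpha=\Psi^*(\omega_\mu\oplus\omega_{\rm std}\oplus\omega_{\rm std})$. The kernel of $\Psi$ is spanned by the horizontal lift of $R_\mu$, on which $\alpha$ equals $1$. Hence, $\alpha$ is a contact form, this lift is its Reeb vector field, and $\Psi|_\xi$ is a symplectic isomorphism. Since $\xi_Z$ has rank two, $I$ is compatible with $\omega_\mu$.

\begin{definition}
The \textbf{pair associated with $(\beta,I,A)$} consists of $\alpha$ and the adapted complex structure $J$ corresponding to $I\oplus i\oplus i$ under $\Psi|_\xi$.
\end{definition}

\begin{lemma}\label{Lem_Lift}
Suppose that $(b,\underline v,w)\colon\Sigma\to\R\times Z\times\C$ satisfies
\begin{gather}
\del_sb=\beta(\del_t\underline v),\qquad \del_tb=-\beta(\del_s\underline v),\label{Eq_LiftB}\\
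\Pi_\mu\del_t\underline v=I\,\Pi_\mu\del_s\underline v,\label{Eq_LiftV}\\
D_sw+iD_tw=0.\label{Eq_LiftW}
\end{gather}
Then $(b+\mu/2,\underline v,w,0)$ is holomorphic for the pair associated with $(\beta,I,A)$.
\end{lemma}

\begin{proof}
Since $\Psi\circ\pi=\Psi$, the last equation in \eqref{Eq_CR} is equivalent to \eqref{Eq_LiftV} and \eqref{Eq_LiftW}. The latter says that $D_tw=iD_sw$. Thus
\[
\tfrac12\Im(\bar wD_tw)=\tfrac12\del_s\mu
\qquad\text{and}\qquad
\tfrac12\Im(\bar wD_sw)=-\tfrac12\del_t\mu.
\]
Together with \eqref{Eq_LiftB}, this gives the first two equations in \eqref{Eq_CR}.
\end{proof}

Wherever $\rd A=0$ we have $\Pi_\mu=\Pi_0$. There, \eqref{Eq_LiftB} and \eqref{Eq_LiftV} say precisely that $(b,\underline v)$ is holomorphic for $(\beta,I)$.

\section{Joining and unwinding two cylinders}\label{Sec_Passes}

Fix a smooth function $m\colon\R\to[0,1]$ with
\[
m(x)=0\ \text{ for } x\leq-2,\qquad m(x)=\tfrac12\ \text{ for }|x|\leq1,\qquad m(-x)=1-m(x).
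\]

\begin{definition}\label{Def_Model}
Let $\kappa,y_0,r>0$ and $\kappa_0\in\R$. Set $\Omega:=(-10,10)\times(-y_0,y_0)$ and $Z:=S^1\times\Omega$, with coordinates $(t,x,y)$. Set
\[
\beta_0:=\rd t+(\kappa_0+\kappa x)\,\rd y
\qquad\text{and}\qquad
A_0:=-m(x)\,\rd t,
\]
and let $I_0$ be the pull-back of the standard complex structure by $(\rd x,\rd y)\colon\xi_Z\to\R^2$. A \textbf{model} is the region $\{|(w,w')|<r\}\subset Z\times\C\times\C^{n-3}$ with the pair associated with $(\beta_0,I_0,A_0)$. Here $r$ is small enough for the construction of Section~\ref{Sec_Bundles} to apply on the closure of this region.

A \textbf{perturbation} $(f,I,B,\phi)$ consists of a function $f$ on $\Omega$, an adapted complex structure $I$ on $\xi_Z$, a $1$--form $B$ on $Z$, and a function $\phi$ on the model, such that $f$, $I-I_0$, $B$, and $\phi$ are compactly supported and $C^1$--small. Its $C^k$--\textbf{size} is the sum of the $C^k$--norms of these four objects. It determines the pair $(e^\phi\alpha,J)$, where $(\alpha,J)$ is associated with $(e^f\beta_0,I,A_0+B)$.
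\end{definition}

Let $\Gamma\subset\Omega$ be a \textbf{gradient arc} of $f$; that is: an oriented embedded arc along which the Euclidean gradient $\nabla f$ is a positive tangent vector. The metric on $\xi_Z$ defined by $(e^f\beta_0,I_0)$ is $\kappa e^f(\rd x^2+\rd y^2)$. By Lemma~\ref{Lem_Cylinder} with $V=\del_t$, $H=e^f$, and $\phi=0$, the annulus $S^1\times\Gamma$ lifts to a holomorphic curve in $\R\times Z$.

Over $\{|x|>2\}$, the function $m$ takes the values $0$ and $1$, the form $A_0$ is closed, and the sections
\begin{equation}\label{Eq_Parallel}
w=\pm\delta e^{imt}
\end{equation}
satisfy $Dw=0$. If $\Gamma$ lies in this region, and $I=I_0$, $B=0$, and $\phi=0$ over a neighborhood of $\Gamma$, then Lemma~\ref{Lem_Lift} turns \eqref{Eq_Parallel} into two holomorphic annuli \emph{with the same $\R$--coordinate}. We call them a \textbf{parallel pair of separation $\delta$} over $\Gamma$. A parallel pair is unique up to a simultaneous translation of both annuli in $\R$.

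A \textbf{pass} is a segment $P=[-6,6]\times\{y_1\}\subset\Omega$ with either orientation, together with a rectangle $U=(-6,6)\times(y_1-\rho_0,y_1+\rho_0)\subset\Omega$. We say that $f$ has \textbf{speed} $c>0$ on $P$ if
\[
f=f_0\pm\kappa cx\quad\text{on } U
\]
for some $f_0\in[-1,1]$, with the sign for which $f$ increases along $P$. The next two propositions give two ways of continuing a parallel pair across a pass.

\begin{prop}[active pass]\label{Prop_Active}
Let $P$ be a pass oriented from left to right, $k\geq1$, and $\epsilon>0$. For every sufficiently small $c>0$ there is a $\delta_0>0$ such that the following holds for every $\delta\in(0,\delta_0)$ and every $f$ of speed $c$ on $P$.

There are $I$ and $B$, with $I-I_0$ and $B$ compactly supported over $U$ and of $C^k$--norm less than $\epsilon$, and a curve over $P$ which is holomorphic for the perturbation $(f,I,B,0)$. This curve is a sphere with four holes, its projection to the model is an embedding, and over each component of $P\cap\{|x|\geq5\}$ it is a parallel pair of separation $\delta$.
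\end{prop}

\begin{proof}
Write $z=s+it$. The proof of Lemma~\ref{Lem_Cylinder} shows that
\[
\underline v(z):=(t,cs,y_1),\qquad |cs|\leq6,
\]
together with a function $b=b(s)$ satisfying $b'=e^f$, is holomorphic for $(e^f\beta_0,I_0)$. Set
\[
\Sigma:=\{(z,h): h^2=1+e^{2z},\ |cs|\leq6\}.
\]
This is a double cover of an annulus with two simple branch points, at $z=\pm i\pi/2$. For $s\neq0$ its sheets are
\begin{align*}
h&=\pm e^{L}, & L&:=\tfrac12\log(1+e^{2z}), &&\text{for } s<0,\\
h&=\pm e^{z+L}, & L&:=\tfrac12\log(1+e^{-2z}), &&\text{for } s>0.
\end{align*}
Thus $\Sigma$ is connected, has four boundary circles, and has Euler characteristic $-2$.

Set $M(s):=\int_{-\infty}^sm(c\sigma)\,\rd\sigma$. Then $M(s)=0$ for $cs\leq-2$ and, by the symmetry of $m$, $M(s)=s$ for $cs\geq2$. Let $\chi$ be a smooth function with $\chi(x)=0$ for $|x|\leq2$ and $\chi(x)=1$ for $|x|\geq3$. Define $w\colon\Sigma\to\C$ by
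\[
w:=\delta\,e^{-M(s)-\chi(cs)L}\,h.
\]
For $|cs|\geq3$ this agrees with \eqref{Eq_Parallel}. Since $w$ is the product of $h$ and a nowhere vanishing function of $z$, the map $(\underline v,w)$ is an embedding. Away from the branch points,
\[
(\del_s+i\del_t)w=-\bigl(m+c\chi'L\bigr)w.
\]
Let $\theta(y)$ be a cut-off function supported in $(y_1-\rho_0,y_1+\rho_0)$ and equal to $1$ near $y_1$. Set
\[
B:=\theta(y)\chi'(x)\bigl(\Im L\,\rd x-c\Re L\,\rd t\bigr),
\]
with $L$ evaluated at $z=x/c+it$. The form $A=A_0+B$ satisfies
\[
iA(\del_s\underline v)-A(\del_t\underline v)=m+c\chi'L.
\]
Hence, \eqref{Eq_LiftW} holds. On the support of $\chi'$, the function $L$ and its derivatives with respect to $z$ are $O(e^{-4/c})$. Therefore, $B\to0$ in $C^\infty$ as $c\to0$. Fix $c$ so small that $\|B\|_{C^k}<\epsilon$.

It remains to arrange \eqref{Eq_LiftV}. Over $\{|x|\leq1\}$ and $\{|x|\geq3\}$ it holds with $I=I_0$, because $\rd A=0$ there. Over $\{\frac12\leq|x|\leq4\}$, the function $\mu=\frac12|w|^2$ is the same on both sheets, and equals $\delta^2$ times a smooth function of $z$ independent of $\delta$. Consequently, as $\delta\to0$, the pair
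\[
(\Pi_\mu\del_s\underline v,\ \Pi_\mu\del_t\underline v)
\]
converges there to the frame $(c\del_x,I_0c\del_x)$ in $C^\infty$, uniformly in $f_0\in[-1,1]$. For small $\delta$, \eqref{Eq_LiftV} thus \emph{defines} an adapted complex structure $I$ along $S^1\times P$. Its Beltrami coefficient $\nu(t,x)$ with respect to $I_0$ is supported in $\{1\leq|x|\leq3\}$ and tends to zero in $C^\infty$ as $\delta\to0$. Extend $I$ to $Z$ using the Beltrami coefficient $\theta(y)\nu(t,x)$.

By Lemma~\ref{Lem_Lift}, the smooth map $(b+\mu/2,\underline v,w,0)$ is holomorphic away from the branch points. By continuity, it is holomorphic on all of $\Sigma$.
\end{proof}

\begin{prop}[idle pass]\label{Prop_Idle}
Let $P$ be a pass with either orientation, $\delta_-,\delta_+\in(0,r)$, $k\geq1$, and $\epsilon>0$. For every sufficiently small $c>0$ and every $f$ of speed $c$ on $P$ the following holds.

There are a function $\phi$, compactly supported over $U$ with $\|\phi\|_{C^k}<\epsilon$, and two annuli over $P$ which are holomorphic for the perturbation $(f,I_0,0,\phi)$. Their projections to the model are embedded and disjoint, and over $P\cap\{\pm x\geq5\}$ they form a parallel pair of separation $\delta_\pm$.
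\end{prop}

\begin{proof}
Choose a smooth function $d\colon[-6,6]\to[0,\rho_0)$, supported in $(-5,5)$ and positive on $[-4,4]$. Choose a smooth function $\rho\colon[-6,6]\to[0,r)$ with $\rho=0$ on $[-3,3]$ and $\rho=\delta_\pm$ for $\pm x\geq4$. Define
\[
S^\pm:=\bigl\{y=y_1\pm d(x),\ w=\pm\rho(x)e^{im(x)t},\ w'=0\bigr\}.
\]
This makes sense because $\rho$ vanishes wherever $m$ is not an integer. These annuli are embedded, disjoint, and independent of $c$ and $f_0$.

Over $U$, the pair $(\alpha,J)$ associated with $(e^f\beta_0,I_0,A_0)$ is invariant under $\del_t$ and under the generator $W$ of the rotations of $w$. The annuli are invariant under
\[
V=\del_t\ \text{ over }\{x<3\}
\qquad\text{and}\qquad
V=\del_t+W\ \text{ over }\{x>2\}.
\]
On the overlap these vector fields agree along $S^\pm$, since $w=0$ there. In the first case $H=e^f-m\mu$, and in the second case $H=e^f$. In both cases $H$ has the same $1$--jet as $e^f$ along $S^\pm$. Thus \eqref{Eq_Jet} becomes
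\[
\phi=0\ \text{ on } S^\pm
\qquad\text{and}\qquad
\rd\phi=-\rd f\ \text{ on } N.
\]

Take $\sigma$ to be $x$ or $-x$, according to the orientation of $P$. Along $S^\pm$ we have $Dw(V)=0$, $\Im(\bar w\,Dw(e))=0$, and $\mu\,\rd A_0=0$. It follows that $e_Z\in\xi_Z$ and that
\begin{equation}\label{Eq_Length}
|e|^2=\kappa e^f\bigl(1+(d')^2\bigr)+(\rho')^2.
\end{equation}
For $|x|\geq5$ we have $\Psi(e)=(\pm\del_x,0,0)$, so every $X\in N$ satisfies $\rd x(\Pi_0X_Z)=0$. Moreover, $\rd f(R_0)=0$, because $\rd(e^f)=-\rd(e^f\beta_0)(\del_t,\cdot)$. Therefore, $\rd f|_N=0$ for $|x|\geq5$.

The prescribed $1$--jet of $\phi$ is thus supported in $\{|x|\leq5\}$. It is $O(c)$ in every $C^k$--norm, uniformly in $f_0$, because $\rd f=\pm\kappa c\,\rd x$ and $N$ depends smoothly on $(c,f_0)$ up to $c=0$. Extending it with the help of fixed tubular neighborhoods of $S^\pm$ gives $\phi$ with $\|\phi\|_{C^k}<\epsilon$ for small $c$.

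By Lemma~\ref{Lem_Cylinder}, both annuli lift to holomorphic curves. By \eqref{Eq_Length}, the right-hand side of \eqref{Eq_Height} is the same for $S^+$ and $S^-$. Hence, the lifts can be chosen to have the same $\R$--coordinate along all of $P$. They then form parallel pairs at both ends.
\end{proof}

\section{$J$--holomorphic curves over serpentines}

\begin{definition}
A \textbf{serpentine} is an oriented embedded arc $\Gamma\subset\Omega$ whose intersection with $\{|x|\leq6\}$ is a finite or infinite sequence of passes $P_1,P_2,\dots$. Their rectangles $U_i$ are required to be disjoint and to meet $\Gamma$ only in $P_i$. Some of the passes running from left to right are declared \textbf{active}; all others are \textbf{idle}.
\end{definition}

Consecutive passes have opposite orientations, so no two active passes are consecutive. Given a tolerance for each pass, we make the following choices.
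\begin{enumerate}
\item For every active pass, choose a speed and then a separation as in Proposition~\ref{Prop_Active}. Assign this separation to both adjacent components of $\Gamma\cap\{|x|>6\}$.
\item Assign small separations to the remaining components of $\Gamma\cap\{|x|>6\}$.
\item For every idle pass, choose a speed as in Proposition~\ref{Prop_Idle}.
\end{enumerate}
Every speed $c_i$ and every separation can be taken smaller than any bound prescribed in advance. None of these choices depends on the constants $f_0$.

Now let $f$ be any small function which has speed $c_i$ on $P_i$ for every $i$, and for which the interior of $\Gamma$ is a gradient arc. The two propositions provide $I$, $B$, and $\phi$ over the rectangles $U_i$, and curves over the passes. Join these curves by parallel pairs over the rest of $\Gamma$, translating each successive piece in $\R$ to match its predecessor. The result is a holomorphic curve $C(\Gamma)$ with the following properties.
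\begin{itemize}
\item Its projection $v$ to the model is an injective immersion. In particular, the complex linear map $\pi\,\rd v$ is nowhere zero, and so the Reeb vector field is nowhere tangent to $v$.
\item If there are $g+1$ active passes, then $C(\Gamma)$ is a chain of $g+1$ four-holed spheres, with consecutive ones joined by two annuli. It is connected, has genus $g$, and has four ends. If there are infinitely many active passes, then it has infinite genus.
\item Its energy is at most $4\pi\sup e^f$. Indeed, the contact form integrates to $2\pi e^f$ over each of the two circles of a parallel pair, and Stokes' theorem applies.
\end{itemize}

The ends require one further adjustment. Denote by $\CZ$ the Conley--Zehnder index with respect to the trivialization of $\xi$ given by $\Psi$ and $\xi_Z\cong\R^2$.

\begin{lemma}\label{Lem_Ends}
Let $(x_*,y_*)$ be an end point of $\Gamma$ with $|x_*|>6$ which is a critical point of $f$. Suppose that either:
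\begin{enumerate}
\item near this point $\Gamma$ is horizontal and $f$ depends only on $x$, with $f''(x_*)\neq0$; or
\item this point is a non-degenerate maximum or minimum of $f$ with sufficiently small Hessian.
\end{enumerate}
Then the two corresponding ends of $C(\Gamma)$ are asymptotic to the simple Reeb orbits
\[
\gamma^\pm=\{(x,y)=(x_*,y_*),\ w=\pm\delta e^{imt},\ w'=0\}.
\]
After an arbitrarily $C^\infty$--small change of $\phi$ near $\gamma^\pm$, which keeps $C(\Gamma)$ holomorphic, these orbits are non-degenerate. In case \textup{(1)} they are hyperbolic with $\CZ=2m(x_*)$. In case \textup{(2)} they have $\CZ=2m(x_*)+1$ at a maximum and $\CZ=2m(x_*)-1$ at a minimum.
\end{lemma}

\begin{proof}
The gradient flow along $\Gamma$ converges exponentially to $(x_*,y_*)$. This proves the first assertion.

Near $\gamma^\pm$ set $V:=\del_t+mW$ and $\tilde w:=e^{-imt}w\mp\delta$. Then $(x,y,\tilde w,w')$ are coordinates on the space of $V$--orbits. Add to $\phi$ a small positive multiple of
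\[
\Re\tilde w^2+\sum_j\Re (w'_j)^2-\lambda(y-y_*)^2,
\]
cut off $V$--invariantly near $\gamma^\pm$. Here $\lambda:=f''(x_*)$ in case (1) and $\lambda:=0$ in case (2). This function has vanishing $1$--jet along the projection of $C(\Gamma)$.

Denote the new contact form by $\tilde\alpha$ and set $H:=\tilde\alpha(V)$. Its Reeb vector field is $H^{-1}(V+X)$, where $X\in\xi$ is determined by $\rd\tilde\alpha(X,\cdot)=\rd H$ on $\xi$. In a $V$--invariant frame, the linearized flow along $\gamma^\pm$ is therefore the Hamiltonian flow of the Hessian of $H$, run for time $2\pi$. Both this Hessian and $\rd\tilde\alpha$ are block-diagonal with respect to the complex coordinates $x+iy$, $\tilde w$, and $w'_j$. An indefinite block is hyperbolic and contributes $0$ to the index. A small negative definite block contributes $+1$, and a small positive definite block contributes $-1$. Passing from $\tilde w$ to $w$ adds $2m$.
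\end{proof}

\begin{prop}\label{Prop_Local}
Fix a model, $k\geq1$, and $\epsilon>0$. Each of the following can be achieved by a perturbation of $C^k$--size less than $\epsilon$.
\begin{enumerate}
\item There is a connected, properly embedded holomorphic curve of finite energy and infinite genus.
\item For every $g\geq0$ there is a curve $C(\Gamma_g)$ of genus $g$. All of these are asymptotic to the same two positive orbits, with $\CZ=3$, and the same two negative orbits, with $\CZ=-1$.
\item For a given $g\geq0$ there is a curve $C(\Gamma)$ of genus $g$, contained in $\{|w|<\epsilon\}$ and asymptotic to hyperbolic orbits. The two positive orbits have $\CZ=2$, and the two negative orbits have $\CZ=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For each serpentine $\Gamma$ below, parametrized by arc length, fix a tubular neighborhood and a cut-off function supported in it and equal to $1$ near $\Gamma$. Shrink the rectangles $U_i$ so that the cut-off function equals $1$ on them. For a function $\Phi$ on $\Gamma$, denote by $\Phi^\sharp$ the product of the cut-off function and the pull-back of $\Phi$ by the normal projection. Along $\Gamma$, the gradient of $\Phi^\sharp$ is tangent to $\Gamma$.

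Fix a partition of unity $(\psi_i)$ on $\Gamma$ such that $\psi_i=1$ on $P_i$, and $\psi_i$ is supported in the union of $P_i$ and the two adjacent components of $\Gamma\cap\{|x|>6\}$. Given speeds $c_i$, set
\[
\varphi:=\kappa\sum_ic_i\psi_i.
\]

We prove (3). Choose a compact serpentine from $\{x<-6\}$ to $\{x>6\}$, horizontal near its end points, with $2g+1$ passes. Declare those running from left to right active. Prolong $\Gamma$ slightly at both ends. Let $\vartheta$ be a function on the prolongation which is positive in the interior of $\Gamma$, equals $1$ on the passes, and has simple zeros at the end points. Let $\Phi$ be a primitive of $\vartheta\varphi$ vanishing at one end point, cut off beyond the end points. Set $f:=\Phi^\sharp$. This is as small as desired if the speeds are small. The above construction and Lemma~\ref{Lem_Ends}~(1) give the curve.

We prove (1). Choose a serpentine which starts in $\{x<-6\}$ as before and has infinitely many passes, at heights decreasing to $0$, with consecutive passes joined by arcs of length at most one in $\{6\leq|x|\leq7\}$. Declare all passes running from left to right active. Define $\Phi$ as before, with $\vartheta=1$ from $P_1$ onwards, but normalized by
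\[
\Phi(\sigma)=-\int_\sigma^\infty\vartheta\varphi.
\]
Over the $i$--th pass and the adjacent arcs, the $C^{k+i}$--norm of $\Phi^\sharp$ is at most $K_i\sum_{j\geq i-1}c_j$, where $K_i$ is independent of the speeds. Choose the speeds and tolerances so that this quantity, and the $C^{k+i}$--norms of $I-I_0$, $B$, and $\phi$ over $U_i$, are less than $2^{-i-3}\epsilon$. Then $f:=\Phi^\sharp$, $I-I_0$, $B$, and $\phi$ extend smoothly by zero across $\{y\leq0\}$, and we obtain a curve of infinite genus and finite energy.

Its two negative ends are asymptotic to Reeb orbits. The $\R$--coordinate increases along parallel pairs and idle passes, and over an active pass it differs from the increasing function $b$ by the bounded amount $\mu/2$. By \eqref{Eq_Height} and \eqref{Eq_Length} for idle passes, and by $b'=e^f$ for active ones, it grows by at least $1/c_i$ across $P_i$. Hence, the curve is proper and therefore embedded.

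We prove (2). Let $D_\pm\subset\Omega$ be small open discs centered at $(\pm8,0)$. Let $f_\infty$ be a small smooth function which vanishes outside $D_-\cup D_+$ and is radial on each disc. We require it to have a non-degenerate minimum at the center of $D_-$, a non-degenerate maximum at the center of $D_+$, and no other critical points in these discs.

For every $g\geq0$ choose a serpentine $\Gamma_g$ from the minimum to the maximum which is radial in $D_\pm$ and has $2g+5$ passes, at heights between $2^{-g-2}y_0$ and $2^{-g-1}y_0$. These can be chosen so that, away from the two end points, they have pairwise disjoint tubular neighborhoods. Declare the passes $P_3,P_5,\dots,P_{2g+3}$ of $\Gamma_g$ active. The first and last pass are idle, so we can assign to the two end components a separation $\delta$ independent of $g$.

Let $\vartheta\geq0$ be compactly supported in the interior of $\Gamma_g$ and equal to $1$ outside $D_\pm$. Let $\psi$ be a function of integral one, compactly supported in the interior of $\Gamma_g\cap D_-$. Let $\Phi_g$ be the compactly supported primitive of $\vartheta\varphi-(\int\vartheta\varphi)\psi$. If the speeds are small, then $f_\infty+\Phi_g$ has positive derivative in the interior of $\Gamma_g$. Choose the speeds and tolerances for $\Gamma_g$ so that $\Phi_g^\sharp$ and the remaining modifications along $\Gamma_g$ have total $C^{k+g}$--norm less than $2^{-g-3}\epsilon$. Then
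\[
f:=f_\infty+\sum_g\Phi_g^\sharp
\]
is smooth, and so are $I$, $B$, and $\phi$. The interior of every $\Gamma_g$ is a gradient arc of $f$. Finally, apply Lemma~\ref{Lem_Ends}~(2). The function used in its proof does not depend on $g$, and has vanishing $1$--jet along all of the curves.
\end{proof}

The index of a punctured curve with non-degenerate asymptotic orbits is
\begin{equation}\label{Eq_Index}
\ind(u)=(n-3)\chi(\Sigma)+2c_1(v^*\xi)+\sum_{\text{positive ends}}\CZ-\sum_{\text{negative ends}}\CZ,
\end{equation}
where $c_1$ and $\CZ$ are computed with respect to the same trivializations along the orbits. Our trivialization extends over the model, so the term $c_1$ vanishes. For $n=3$, the curves in Proposition~\ref{Prop_Local}~(2) and (3) therefore have index $8$ and $4$ respectively.

\begin{lemma}\label{Lem_Regular}
Let $u=(a,v)$ be a connected punctured $J$--holomorphic curve of positive index with non-degenerate asymptotic orbits. Suppose that $v$ is an injective immersion, and let $p$ be a point of its image not lying on an asymptotic orbit. There is an arbitrarily $C^\infty$--small change of $J$, supported arbitrarily close to $p$, after which $u$ is still holomorphic and is Fredholm regular.
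\end{lemma}

\begin{proof}
An immersed curve is Fredholm regular if and only if its normal Cauchy--Riemann operator $\mathfrak d$ is surjective, and the index of $\mathfrak d$ is $\ind(u)$ \cite{Wen}. The normal component $\nu_0$ of $\del_a$ is a nowhere vanishing element of $\ker\mathfrak d$. The quotient of the normal bundle $Nu$ by $\R\nu_0$ is the normal bundle of $v$.

Choose a small disc near $v^{-1}(p)$ on which $\xi$ is transverse to $u$, so that $Nu\cong\xi$ there. Such discs exist because $\pi\,\rd v\neq0$ makes $v^*\rd\alpha$ positive, so that $v^*\alpha$ cannot vanish on an open set. A change $\dot J$ of $J$ which vanishes along $v$ changes $\mathfrak d$ by the normal part of
\[
\nu\mapsto\tfrac12(\nabla_\nu\dot J)\circ\pi\,\rd v\circ j,
\]
where $j$ is the complex structure of the domain. Any non-zero vector in $\xi$ is mapped to any other vector by some symmetric anti-linear endomorphism. Therefore, we can add to $\mathfrak d$ any small real bundle homomorphism $Q$ which is supported in the disc and satisfies $Q\nu_0=0$.

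Suppose that $\eta\neq0$ lies in the kernel of the adjoint of $\mathfrak d$. Since the index is positive, there is a $\nu\in\ker\mathfrak d\setminus\R\nu_0$. If $\nu=h\nu_0$ on an open set for a real function $h$, then $\bar\del h=0$ and $h$ is locally constant, which contradicts unique continuation. Thus $\nu$ and $\nu_0$ are linearly independent, and $\eta\neq0$, at some point of the disc. We can therefore choose $Q$ with $\langle Q\nu,\eta\rangle_{L^2}\neq0$. For small $\tau\neq0$, the cokernel of $\mathfrak d+\tau Q$ has smaller dimension than that of $\mathfrak d$. After finitely many such steps it vanishes.
\end{proof}

\section{Proof of Theorem~\ref{Thm_Infinite}}\label{Sec_ProofInfinite}

By the neighborhood theorem for transverse knots, $\xi$ has a contact form $\alpha_\circ$ which, on an open subset $S^1\times(\text{ball})\subset Y$, is the sum of $\rd t$ and the standard Liouville form on $\C^{n-1}$. After scaling, every Zoll form is of this kind near each of its orbits. Introduce polar coordinates in the first factor of $\C^{n-1}$, with $X$ equal to half the squared radius. This exhibits an open subset
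\[
Z_\circ\times\{|(w,w')|<2r_\circ\}\subset Y,\qquad Z_\circ:=S^1_t\times S^1_\theta\times(0,X_\circ),
\]
on which $\alpha_\circ$ is associated with $\beta_\circ:=\rd t+X\rd\theta$ and $A=0$.

Given $C^1$--small, compactly supported functions $\eta$ and $\iota$ on $(0,X_\circ)$, set
\[
\beta:=\rd t+X(\rd\theta-\eta\,\rd t)
\qquad\text{and}\qquad
A:=-\iota\,\rd t.
\]
Define $I$ on $\ker\beta$ by $\rd X(I\del_X)=0$ and $(\rd\theta-\eta\,\rd t)(I\del_X)=1$.

\begin{lemma}\label{Lem_Embedding}
Let $p$ and $q>0$ be coprime integers. Suppose that
\[
\eta=\frac pq
\qquad\text{and}\qquad
\iota(X)=\frac1q\,m\Bigl(\frac{X-X_*}{\ell}\Bigr)
\qquad\text{for } |X-X_*|\leq10\ell.
\]
Then a model embeds into $Y$, over this interval, in such a way that the pair associated with $(\beta,I,A)$ pulls back to $(q\alpha,J)$. Here $(\alpha,J)$ denotes the pair of the model.
\end{lemma}

\begin{proof}
The map
\[
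(\tau,x,y)\mapsto(t,\theta,X):=(q\tau,\ p\tau+\ell y,\ X_*+\ell x)
\]
is an embedding for $\tau\in S^1$, $|x|<10$, and $|y|<\pi/q\ell$. It pulls $\rd\theta-\eta\,\rd t$ back to $\ell\,\rd y$. Hence, it pulls back $\beta$ to $q(\rd\tau+(\kappa_0+\kappa x)\rd y)$ with $\kappa_0=\ell X_*/q$ and $\kappa=\ell^2/q$. It pulls back $I$ to $I_0$, and $A$ to $-m(x)\rd\tau$. Multiply the fiber coordinates by $\sqrt q$.
\end{proof}

Perturbations of such a model define changes of $(\beta,I,A)$ and a function $\phi$ on $Y$. Denote the changed data again by $(\beta,I,A)$. Let $\chi(w,w')$ be a fixed cut-off function supported in $\{|(w,w')|<2r_\circ\}$ and equal to $1$ on $\{|(w,w')|\leq r_\circ\}$. Set
\begin{equation}\label{Eq_Global}
\alpha:=e^\phi\bigl(\alpha_\circ+\chi\cdot(\beta-\beta_\circ+\mu A)\bigr).
\end{equation}
If $\eta$, $\iota$, and the perturbations are small in $C^k$, then $\alpha$ is a contact form $C^k$--close to $\alpha_\circ$. Define $J$ by Section~\ref{Sec_Bundles} near a compact set containing the closure of the projections of all our curves. Since the space of compatible complex structures is contractible, $J$ extends to an adapted complex structure on $\ker\alpha$. By Gray's theorem, a diffeomorphism close to the identity carries $\ker\alpha$ to $\xi$. As $k$ is arbitrary, this also accounts for Remark~\ref{Rem_Zoll}.

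To prove Theorem~\ref{Thm_Infinite}, choose two disjoint intervals in $(0,X_\circ)$. Choose $\eta$ and $\iota$ as in Lemma~\ref{Lem_Embedding} on both, with $p=1$. If $q$ is large, then they can be taken as small as desired. Apply Proposition~\ref{Prop_Local}~(1) in the first model and Proposition~\ref{Prop_Local}~(2) in the second.

The curves $C_g:=C(\Gamma_g)$ lie over a single model, which is homotopy equivalent to a circle. Hence, they represent the same relative homology class. If $n=3$, then apply Lemma~\ref{Lem_Regular} to each $C_g$. Take the $g$--th change of $J$ to have $C^g$--norm at most $2^{-g}$ and to be supported away from the closure of the projections of all the other curves. \qed

\section{Proof of Theorem~\ref{Thm_Growth}}

Choose pairwise disjoint closed intervals $\Lambda_i\subset(0,X_\circ)$ converging to a point $X_\infty\in(0,X_\circ)$ which lies in none of them. Choose cut-off functions $\chi_i$ supported in $\Lambda_i$ and equal to $1$ on an interval $\{|X-X_i|\leq10\ell_i\}$. Let $\chi_0$ be a cut-off function equal to $1$ near the closure of $\bigcup_i\Lambda_i$, and let $\eta_\infty$ be a small irrational number. Set
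\[
\eta:=\chi_0\eta_\infty+\sum_i\chi_i\cdot\Bigl(\frac{p_i}{q_i}-\eta_\infty\Bigr)
\qquad\text{and}\qquad
\iota:=\sum_i\frac{\chi_i}{q_i}\,m\Bigl(\frac{X-X_i}{\ell_i}\Bigr).
\]
Here the reduced fractions $p_i/q_i$ have increasing denominators and converge to $\eta_\infty$ so quickly that both series converge in $C^\infty$ and are small. Lemma~\ref{Lem_Embedding} provides a model over each $\Lambda_i$.

Apply Proposition~\ref{Prop_Local}~(3) in the $i$--th model, with genus
\[
g_i\geq G(13q_{i+1}).
\]
Take $\epsilon$ so small, and $k$ so large, that the resulting changes on $Y$ are summable in $C^\infty$. Define $(\alpha,J)$ by \eqref{Eq_Global}. We obtain embedded curves $C_i$ of genus $g_i$ and energy at most $4\pi q_i\sup e^f\leq13q_i$. If $n=3$, then make them Fredholm regular as in Section~\ref{Sec_ProofInfinite}. For $13q_i\leq E<13q_{i+1}$, the curve $C_i$ has energy at most $E$ and genus at least $G(E)$.

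It remains to make $\alpha$ non-degenerate without changing it near the curves. Denote by $S_i\subset Y$ the projection of $C_i$. Its closure $\bar S_i$ is the union of $S_i$ and four hyperbolic orbits.

\begin{prop}\label{Prop_Isolated}
If $O_i$ is a sufficiently small open neighborhood of $\bar S_i$, then these four orbits are the only simple closed Reeb orbits contained in $\bar O_i$.
\end{prop}

\begin{proof}
Otherwise, a sequence of other closed orbits converges in the Hausdorff distance to a compact, connected, invariant subset of $\bar S_i$. This subset cannot meet $S_i$, because the Reeb vector field is nowhere tangent to $S_i$. It is therefore one of the four orbits. This is impossible, because a hyperbolic orbit has a neighborhood containing no other complete orbit.
\end{proof}

Choose the $O_i$ to lie over the intervals $\Lambda_i$ and to accumulate only on the torus
\[
T:=\{X=X_\infty,\ w=0,\ w'=0\}.
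\]
Denote by $K$ the closure of $\bigcup_iO_i$. A closed Reeb orbit contained in $K$ lies in one of the $\bar O_i$ or in $T$. All terms of the above series vanish to infinite order along $T$. Hence, the Reeb vector field on $T$ is $\del_t+\eta_\infty\del_\theta$, which has no closed orbits. By Proposition~\ref{Prop_Isolated}, every closed orbit contained in $K$ is hyperbolic.

We now use the following standard fact \cite[Appendix]{ABW}: if $O\subset Y$ is open, then among the smooth positive functions equal to $1$ on $Y\setminus O$ there is a comeager set of $F$ for which every closed Reeb orbit of $F\alpha$ meeting $O$ is non-degenerate. Choose such an $F$, close to $1$, for $O=Y\setminus K$. Since $K$ is the closure of an open set, $F-1$ vanishes to infinite order along $K$. Thus the closed orbits contained in $K$ and their linearized return maps are unchanged, and $F\alpha$ is non-degenerate. Since $F=1$ near every $\bar S_i$, the curves $C_i$ remain holomorphic with the same energy, and they remain Fredholm regular if $n=3$. An application of Gray's theorem finishes the proof. \qed

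\end{document}
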